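\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Exa}{Example}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ \(\Box\)\medskip}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\rep{{\rm r}_S}
\def\val{{\rm val}_S}
\def\rk{{\rm rk}}
\def\M{{\cal M}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\amin{\alpha_{\min}}
\def\amax{\alpha_{\max}}
\begin{document}
\title{Numeration systems on a regular language:\\
the constants that preserve recognizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every numeration system on an infinite regular language \(L\), we determine the positive integers \(\lambda\) such that multiplication by \(\lambda\) preserves recognizability. If the complexity of \(L\) is \(\Theta(n^l)\) with \(l\ge2\), then only \(\lambda=1\) does. If it is \(\Theta(n)\), these integers are the squares \(\beta^2\) for which \(\beta\) lies in a multiplicative monoid of residue classes, and every such monoid occurs. If \(L\) is exponential, then either no \(\lambda\ge2\) preserves recognizability or all of them do. The second case occurs exactly when addition is a regular map, and it forces a power of the growth rate of \(L\) to be a Pisot number. In all cases the answer can be computed from an automaton accepting \(L\).
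\end{abstract}

\section{Introduction}

Let \(L\) be an infinite regular language over a totally ordered alphabet \((\Sigma,<)\). Listing its words by increasing length, and lexicographically within each length, attaches a word \(\rep(n)\) to each \(n\in\N\). This is the {\it numeration system} \(S=(L,\Sigma,<)\) of Lecomte and Rigo \cite{LR}, in which a set \(X\subset\N\) is {\it recognizable} when \(\rep(X)\) is regular. We call a positive integer \(\lambda\) a {\it multiplier} of \(S\) if \(\lambda X\) is recognizable whenever \(X\) is. Our purpose is to find the set \(\M(S)\) of multipliers of an arbitrary system.

\medskip
For \(a^*b^*\), the multipliers are the odd squares \cite{LR}. The main theorem of Rigo \cite{Ri} is a necessary condition valid for all polynomial languages: if the complexity of \(L\) is \(\Theta(n^l)\), then every multiplier is an \((l+1)\)-th power. Charlier, Rigo and Steiner \cite{CRS} proved that every positive integer is a multiplier when \(l=0\). They also proved that \(a_1^*\cdots a_k^*\), with its natural order, has no multiplier \(\lambda\ge2\) when \(k\ge3\). Their proof rests on an explicit expansion in binomial coefficients, and they present these languages as a test case for general polynomial languages. To our knowledge, the general case has remained open.

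For exponential languages, addition is known to be a regular map under Pisot hypotheses. This is due to Bruy\`ere and Hansel \cite{BH} and to Frougny and Solomyak \cite{FS} for positional systems. It was extended to other systems in \cite{Ri}, and more recently by Carton, Couvreur, Delacourt and Ollinger \cite{CCDO}. In the other direction, \cite{Ri} shows that the powers of \(\#\Sigma\) greater than \(1\) are not multipliers when \(L\) is the complement of an infinite polynomial language. For expansions in a real base, Berend and Frougny \cite{BF} proved that normalization is computable by a finite automaton over every digit set only if the base is a Pisot number.

\medskip
We treat all the remaining systems. Section \ref{S3} deals with complexity \(\Theta(n)\). We attach to \(S\) a periodic set \(T\subset\Q\), and we prove that the multipliers are the squares \(\beta^2\) such that \(\beta T\subset T\). There are always infinitely many of them, and they may depend on the order of the alphabet.

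In Section \ref{S4}, we prove that \(\M(S)=\{1\}\) for every language of complexity \(\Theta(n^l)\) with \(l\ge2\), and for every order. Thus none of the powers \(\beta^{l+1}>1\) left open in \cite{Ri} is a multiplier.

Section \ref{S5} is devoted to exponential languages. We show that the existence of one multiplier \(\lambda\ge2\) already implies that addition is regular. Both properties are equivalent to the following one: appending a suitable block of letters multiplies the rank of a word by a constant, up to a bounded error.

In the last section, we show that this condition is decidable and that it forces a power of the growth rate to be a Pisot number. This bears on a remark of Peltom\"aki and Salo \cite{PeS}, who knew of no system in the radix order that has a regular addition without being of Pisot type.

\section{Basic definitions and notations}\label{S2}

The inverse of \(\rep\) is \(\val\). We write \(\rho_L(n)\) for the number of words of \(L\) of length \(n\), and \(v_n=\rho_L(0)+\cdots+\rho_L(n)\). As in \cite{Ri}, the complexity \(\rho_L\) is \(\Theta(n^l)\) if it is \(O(n^l)\) and is at least \(c\,n^l\) for some \(c>0\) and infinitely many \(n\). An infinite regular language either has such a complexity for some \(l\in\N\), and is called {\it polynomial}, or grows exponentially \cite{SYZS}. A map is {\it regular} if its graph is a regular language once the components are padded on the left to the same length. Note that \(\M(S)\) is closed under products.

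\medskip
It is convenient to pad the representations and to read them by blocks. Let \(\diamond\) be a new letter, smaller than all the others. Let \(A\) be the adjacency matrix of the trim minimal automaton of \(\diamond^*L\). Its spectral radius \(\theta\ge1\) is the {\it growth rate} of \(L\). An integer \(P\ge1\) is {\it admissible} if it is a multiple of the period of every strongly connected component of this automaton that contains a cycle. Multiples of an admissible integer are admissible. Unless stated otherwise, an admissible \(P\) is fixed.

Let \(\Gamma=(\Sigma\cup\{\diamond\})^P\), ordered lexicographically. We regard \(\Gamma\) as an alphabet and write \(0\) for its least letter \(\diamond^P\). Let \(\Lambda\subset\Gamma^*\) consist of the words of \(\diamond^*L\) whose length is a multiple of \(P\). Reading \(P\) letters at a time and keeping only the useful states gives a trim deterministic automaton \(\A\) accepting \(\Lambda\). Its initial state \(s\) is reached exactly by the words of \(0^*\). From now on, lengths of words over \(\Gamma\) are counted in letters of \(\Gamma\).

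The state reached from \(q\) by reading \(p\) is \(q.p\). The number of words of length \(j\) accepted from \(q\) is \(u_j(q)\). For \(p\in\Gamma^*\) we put \(u_j(p)=u_j(s.p)\), which is zero if \(s.p\) is undefined.

\begin{Def}{\rm For \(w\in\Gamma^*\), let \([w]\) be the number of words of \(\Lambda\) that have the same length as \(w\) and are smaller than \(w\). For \(p\in\Gamma^*\) and \(j\in\N\), let
\[N_j(p)=[p\,0^j],\qquad I_j(p)=\{x\in\N: N_j(p)\le x<N_j(p)+u_j(p)\}.\]
Finally, let \(V_n=u_n(s)=v_{nP}\) and \(J_n=\{x\in\N:V_{n-1}\le x<V_n\}\).
}\end{Def}

We have \([0w]=[w]\). If \(w\in\Lambda\), then \([w]\) is the value in \(S\) of the word obtained by erasing the padding. So \(X\) is recognizable if and only if \(\{w\in\Lambda:[w]\in X\}\) is regular. The interval \(I_j(p)\) is the set of values of the words \(pz\in\Lambda\) with \(|z|=j\). The interval \(J_n\) is the set of values of the words of \(\Lambda\) of length \(n\) that do not begin with \(0\).

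Sorting the smaller words according to the first position where they differ, as in \cite{LR}, we get for \(z=z_1\cdots z_k\)
\begin{equation}\label{val}
N_j(pz)=N_{j+k}(p)+\sum_{i=1}^{k}\ \sum_{\sigma<z_i}u_{j+k-i}(p\,z_1\cdots z_{i-1}\sigma).
\end{equation}
The double sum depends on \(p\) only through the state \(s.p\). Since \(N_j(\varepsilon)=0\), each sequence \((N_j(p))_j\) is a sum of shifts of sequences \((u_j(q))_j\). All these sequences satisfy the linear recurrence given by the characteristic polynomial of \(A^P\).

The following facts are standard; see \cite{LR,Sh}.

\begin{Lem}\label{closure}
The recognizable sets form a Boolean algebra which contains \(\{V_n:n\in\N\}\). If \(X\) is recognizable, so are \((X+t)\cap\N\) for \(t\in\Z\), and
\[\{x\in\N:\#(X\cap[0,x))\equiv r \bmod m\}.\]
In particular, arithmetic progressions are recognizable.
\end{Lem}
\begin{proof}
The order on words of equal length is a regular relation. Hence the successor relation of \(\Lambda\) is regular, and so is the set of least words of each length in \(\Lambda\setminus0\Gamma^*\). This gives the translates and the set \(\{V_n:n\in\N\}\). For the last set, take a complete automaton for \(\{w\in\Lambda:[w]\in X\}\). While reading \(w\), a finite automaton can store the current state and, for each state, the number modulo \(m\) of smaller words of the same length leading to it.
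\end{proof}

Suppose now that \(\rho_L\) is \(\Theta(n^l)\). The components of a trim deterministic automaton for a polynomial language are simple cycles or single states \cite{SYZS}. Since \(P\) is admissible, every cycle of \(\A\) is a loop, and each state carries at most one loop. We call a state carrying one a {\it loop state}. The {\it height} \(h(q)\) is the largest number of distinct loop states on a path starting at \(q\). A path through \(k\) loop states can be lengthened by \(j\) letters in \(\binom{j+k-1}{k-1}\) ways by inserting loops. This gives the following facts.
\begin{itemize}
\item For large \(j\), \(u_j(q)\) is a polynomial in \(j\) of degree \(h(q)-1\), with rational coefficients. It is zero if \(h(q)=0\).
\item If \(q\) has a loop labelled \(y\) and \(\sigma\ne y\), then \(h(q.\sigma)\le h(q)-1\).
\item For large \(n\), \(\#J_n\) and \(V_n\) are polynomials of degrees \(l\) and \(l+1\). Thus \(h(s)=l+2\).
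\end{itemize}

\section{Multiplication and languages of linear complexity}\label{S3}

In this section \(\rho_L\) is \(\Theta(n)\). So \(h(s)=3\), the other states have height at most \(2\), and \(V_n=\kappa n^2+O(n)\) for some rational \(\kappa>0\).

A {\it stem} is a nonempty word \(x\in\Gamma^*\), not beginning with \(0\), such that \(s.x\) is a loop state. If \(y\) is the label of that loop, we put \(f_x(n)=[x\,y^{n-|x|}]\). By (\ref{val}), \(f_x(n)\) is a polynomial with rational coefficients for large \(n\). It lies between \(V_{n-1}\) and \(V_n\). Hence there are \(\tau_x,c_x\in\Q\) such that, for large \(n\),
\[f_x(n)=\kappa\,(n+\tau_x)^2+c_x .\]

\begin{Def}{\rm The set \(T\subset\Q\) is the union of the classes \(\tau_x+\Z\) over all stems \(x\).}\end{Def}

\begin{The}\label{linear}
If \(\rho_L\) is \(\Theta(n)\), then
\[\M(S)=\{\beta^2:\beta\in\N\setminus\{0\},\ \beta T\subset T\}.\]
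\end{The}

We first show that \(T\) can be read off the automaton.

\begin{Lem}\label{Tfinite}
The set \(T\) is the union of the classes \(\tau_x+\Z\) over the finitely many stems whose path visits no state twice. In particular, \(T\subset d^{-1}\Z\) for some integer \(d\ge1\).
\end{Lem}
\begin{proof}
Let \(x=x_1y_1x_2\) be a stem in which \(y_1\) labels a loop at \(q_1=s.x_1\). Then \(q_1\neq s\), and \(x_1x_2\) is a stem. It is enough to show that \(\tau_x=\tau_{x_1x_2}\).

Let \(y\) label the loop at \(s.x\). Let \(g(i)\) count the words of length \(|x_2|+i\) that are accepted from \(q_1\) and are smaller than \(x_2y^i\). With \(n=|x|+i\), we have
\begin{align*}
f_{x_1x_2}(n)&=N_{n-|x_1|}(x_1)+g(i+1),\\
f_x(n)&=N_{n-|x_1|}(x_1)+\sum_{\sigma<y_1}u_{n-|x_1|-1}(q_1.\sigma)+g(i).
\end{align*}
The first line shows that \(g\) is ultimately a polynomial. Its degree is at most \(1\) because \(h(q_1)\le2\). The sum in the second line is bounded because \(h(q_1.\sigma)\le1\). So \(f_x-f_{x_1x_2}\) is bounded, and \(\tau_x=\tau_{x_1x_2}\).
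\end{proof}

We say that \(X\subset\N\) is {\it slender} if \(\#(X\cap J_n)\) is bounded. The next two lemmas describe all the recognizable sets.

\begin{Lem}\label{slender}
A set is slender and recognizable if and only if it is a finite union of singletons and of subsets of \(\N\) of the form
\begin{equation}\label{ray}
\{\kappa t^2+c:t\in t_0+e\N\},\qquad t_0\in T,\ t_0>0,\ c\in\Q,\ e\in\N\setminus\{0\}.
\end{equation}
\end{Lem}
\begin{proof}
Let \(x\) be a stem with loop letter \(y\), and let \(z\) be accepted from \(s.x\). By (\ref{val}), \([xy^iz]-[xy^{i+|z|}]\) does not depend on \(i\). So the values of \(xy^{i_0}(y^e)^*z\) form a set (\ref{ray}), up to finitely many elements. Conversely, up to finitely many elements, every subset of \(\N\) of the form (\ref{ray}) is an integer translate of such a set of values. It is therefore recognizable by Lemma \ref{closure}. It is slender because its gaps in \(J_n\) have order \(n\), as does \(\#J_n\).

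Now let \(X\) be slender and recognizable. The words of \(\Lambda\setminus0\Gamma^*\) with value in \(X\) form a regular language with a bounded number of words of each length. Such a language is a finite union of languages \(xw^*z\) \cite{PS,Sh}. If \(w\ne\varepsilon\), the path labelled \(xww\cdots\) ultimately stays in one state, so \(w=y^e\) for a loop letter \(y\). After discarding finitely many words, we may assume that \(x\) is a stem with loop letter \(y\), and the first paragraph applies.
\end{proof}

\begin{Lem}\label{diff}
If \(X\) is recognizable, then the symmetric difference \(X\triangle(X+Q)\) is slender and recognizable for some \(Q\ge1\). Conversely, if \(X\triangle(X+Q)\) is recognizable for some \(Q\ge1\), then so is \(X\).
\end{Lem}
\begin{proof}
We begin with the converse. Let \(Y=X\triangle(X+Q)\). An integer \(x\equiv r\bmod Q\), where \(0\le r<Q\), belongs to \(X\) if and only if \(Y\cap(r+Q\N)\cap[0,x]\) has an odd number of elements. So Lemma \ref{closure} shows that \(X\) is recognizable.

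Let \(X\) be recognizable. Then \(X\triangle(X+Q)\) is recognizable for every \(Q\), and we must choose \(Q\) so that it is slender. Let \(\B\) be the product of \(\A\) with a complete automaton for \(\{w\in\Lambda:[w]\in X\}\). If \(p\) leads to the state \(r\) of \(\B\), the characteristic word of \(X\) on \(I_j(p)\) depends only on \(r\) and \(j\). Call it \(W_j(r)\). The word \(W_{j+1}(r)\) is the concatenation of the words \(W_j(r.\sigma)\). Consider the states \(r\) whose first component has height at most \(1\). Their words \(W_j(r)\) have bounded length, and their family at rank \(j\) determines their family at rank \(j+1\). So these words are ultimately periodic in \(j\).

For large \(n\), the interval \(J_n\) is the disjoint union of the intervals \(I_{n-|x|}(x)\), where \(x\) runs over the finitely many stems having no shorter stem as a prefix. Fix such a stem, with loop letter \(y\), and let \(j=n-|x|\). For \(i<j\), let \(B_i^-\) (resp.\ \(B_i^+\)) be the set of words of \(\Lambda\) of length \(n\) that begin with \(xy^i\sigma\) for some \(\sigma<y\) (resp.\ \(\sigma>y\)). The words of \(\Lambda\) of length \(n\) with prefix \(x\) come in the order
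\[B_0^-,\ \ldots,\ B_{j-1}^-,\ \text{possibly } xy^j,\ B_{j-1}^+,\ \ldots,\ B_0^+ .\]
These blocks have bounded size, since \(h(s.x\sigma)\le1\) for \(\sigma\ne y\). The state of \(\B\) reached by \(xy^i\) is ultimately periodic in \(i\). Hence there are constants \(i_0\) and \(\pi\) such that, for \(i_0\le i\le j-i_0\), the characteristic word of \(X\) on the values of \(B_i^\pm\) depends only on the sign and on the residues of \(i\) and \(j-i\) modulo \(\pi\).

Consequently, apart from a bounded number of points, \(J_n\) is a union of a bounded number of intervals, on each of which the characteristic word of \(X\) has a period bounded independently of \(n\). We take for \(Q\) a common multiple of all these periods.
\end{proof}

\noindent{\it Proof of Theorem \ref{linear}.}
Assume that \(\beta T\subset T\), and let \(\lambda=\beta^2\). Multiplication by \(\lambda\) maps the set (\ref{ray}) onto \(\{\kappa t^2+\lambda c:t\in\beta t_0+\beta e\N\}\), which has the same form. By Lemma \ref{slender}, it preserves slender recognizable sets. Let \(X\) be recognizable, and let \(Q\) be given by Lemma \ref{diff}. Then
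\[\lambda X\,\triangle\,(\lambda X+\lambda Q)=\lambda\,\bigl(X\triangle(X+Q)\bigr)\]
is recognizable, and so is \(\lambda X\), by the same lemma.

Conversely, let \(\lambda\in\M(S)\) and let \(x\) be a stem. For large \(n_0\), the set \(X=\{f_x(n):n\ge n_0\}\) is recognizable. So \(\lambda X\) is recognizable, and it is slender because its gaps in \(J_n\) have order \(n\). By Lemma \ref{slender}, to each large \(t\in\tau_x+\Z\) corresponds a positive \(t'\in T\) such that \(\lambda t^2-t'^2\) is bounded. Thus \(t'-\sqrt\lambda\,t\to0\). Comparing \(t\) with \(t+1\) shows that \(\sqrt\lambda\in d^{-1}\Z\). So \(\sqrt\lambda\) is an integer \(\beta\). Then \(t'\) and \(\beta t\) both lie in \(d^{-1}\Z\), and they are equal for large \(t\). Since \(T+\Z=T\), we get \(\beta(\tau_x+\Z)\subset T\). \(\Box\)

\begin{Exa}{\rm For \(a^*b^*\), one can take \(P=1\), and \(T=\frac12+\Z\). We recover the odd squares of \cite{LR}.

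Now let \(L=a^*b^*\cup a^*c^*\cup a^*d^*\), again with \(P=1\). We have \(V_{n-1}=n(3n-1)/2\). If \(g\) letters of \(\Sigma\) are smaller than \(a\), then \(f_a(n)=V_{n-1}+gn\). The other stems of Lemma \ref{Tfinite} give values at bounded distance from \(V_{n-1}\) or \(V_n\). So \(6T=\{-1,2g-1\}+6\Z\). The multipliers are the squares \(\beta^2\) such that, modulo \(6\),
\[\beta\equiv1\ \text{ if } g\in\{0,3\},\qquad \beta\equiv1,5\ \text{ if } g=1,\qquad \beta\equiv1,3\ \text{ if } g=2 .\]
}\end{Exa}

\begin{Pro}\label{monoid}
The sets of multipliers of the systems of complexity \(\Theta(n)\) are exactly the sets \(\{\beta^2:\beta\ge1,\ \beta\bmod m\in H\}\), where \(m\ge1\) and \(H\) is a multiplicative submonoid of \(\Z/m\Z\).
\end{Pro}
\begin{proof}
The condition \(\beta T\subset T\) depends only on \(\beta\) modulo \(d\). It holds for \(\beta=1\) and is stable under products. So \(\M(S)\) has the stated form.

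Conversely, let \(k=\#H\), and let \(t_0<t_1<\cdots\) be the positive integers whose residue lies in \(H\). Then \(t_{n+k}=t_n+m\). For \(1\le r\le k\), there are positive integers \(A_r,B_r\) such that \(t_{r+ki}^2-t_{r+ki-1}^2=A_ri+B_r\) for all \(i\in\N\). With the order \(a<b_1<b_2<\cdots<c<d_1<d_2<\cdots\), let
\[L=\bigcup_{r=1}^k\Bigl(\ \bigcup_{e=1}^{A_r}c^r(a^k)^*(b_e^k)^+\ \cup\ \bigcup_{e=1}^{B_r}c^{r-1}d_e(a^k)^*\Bigr).\]
Then \(v_n=t_n^2-t_0^2\). If \(P\) is an admissible multiple of \(k\), we have \(\sqrt\kappa=Pm/k\).

In each length, the words \(c^ra^{ki}b_e^{kj}\) come by increasing \(j\), and they are followed by a bounded number of other words. Along a subset \(xw^*z\) of \(L\) made of such words, either \(i\) or \(j\) is bounded. So the values of any subset \(xw^*z\) of \(L\) stay at bounded distance from \(\{v_n:n\in\N\}\). This gives \(\sqrt\kappa\,T\subset H+m\Z\). The reverse inclusion follows from Lemma \ref{slender}, applied to the slender recognizable set \(\{v_n:n\in\N\}\). Hence \(\beta T\subset T\) if and only if \(\beta H\subset H\). Since \(H\) is a monoid, this means that \(\beta\bmod m\in H\).
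\end{proof}

\section{Multiplication and polynomial languages of higher degree}\label{S4}

\begin{The}\label{poly}
Assume that \(\rho_L\) is \(\Theta(n^l)\) with \(l\ge2\). There is a recognizable set \(X\) such that \(\lambda X\) is not recognizable for any sufficiently large \(\lambda\). Consequently, \(\M(S)=\{1\}\).
\end{The}

The proof rests on the fact that a recognizable set cannot have many elements in one interval \(J_k\) unless two of them are close.

\begin{Lem}\label{close}
Let \(Y\) be recognizable. There are constants \(C,D\) such that, whenever \(\#(Y\cap J_k)>C\), two distinct elements of \(Y\cap J_k\) are at distance at most \(D\).
\end{Lem}
\begin{proof}
Let \(\B\) be a deterministic automaton, with \(b\) states, accepting the words of \(\Lambda\setminus0\Gamma^*\) with value in \(Y\). For each state \(q\), consider the set of \(j\) such that at least two words of length \(j\) are accepted from \(q\). These sets are ultimately periodic, because the numbers of accepted words, truncated at \(2\), evolve deterministically in a finite set. Choose a common threshold \(j_0\) and a common period \(\pi\) divisible by \(b!\).

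Suppose that \(\B\) accepts more than \(C=(\#\Gamma)^b\) words of length \(k\). In the tree of their prefixes, some branch contains more than \(b\) nodes having at least two children. Two of these nodes lead to the same state \(q\). So \(q\) lies on a cycle, and hence on a closed path of length \(\pi\).

We thus have a word \(p\) leading to \(q\), and at least two words of length \(j=k-|p|\) accepted from \(q\). As long as \(j\ge j_0+\pi\), we append the closed path to \(p\) and replace \(j\) by \(j-\pi\). This preserves both properties. We end with two accepted words of length \(k\) that differ only in their last \(j_0+\pi\) letters. Their values differ by at most \(D=(\#\Gamma)^{j_0+\pi}\).
\end{proof}

\noindent{\it Proof of Theorem \ref{poly}.}
Take a path through \(l+2\) distinct loop states \(s,q_1,\ldots,q_{l+1}\). Then \(h(q_1)=l+1\) and \(h(q_2)=l\). Let \(y_1,y_2\) label the loops at \(q_1,q_2\). Choose a word \(x\) leading from \(s\) to \(q_1\) and not beginning with \(0\), a word \(x'\) leading from \(q_1\) to \(q_2\) and not beginning with \(y_1\), and a word \(x''\) accepted from \(q_2\). Let \(X\) be the set of values of the regular language
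\[x\,(y_1y_1)^*\,x'\,y_2^*\,x''.\]
Below, the constants \(c_1,c_2,c_3,c_4\) are positive and do not depend on \(n\) or \(\lambda\).

\medskip
i) Let \(n\) be large and \(m=n-|xx'x''|\). For \(0\le i\le m\), put \(w_i=xy_1^ix'y_2^{m-i}x''\). The set \(X\cap J_n\) consists of the numbers \([w_i]\) with \(i\) even. For \(i<i'\), the words \(w_i\) and \(w_{i'}\) compare as the first letter of \(x'\) compares with \(y_1\). So \(([w_i])_i\) is strictly monotone.

Let \(i\le m/2\), and consider the words of \(\Lambda\) of length \(n\) lying between \(w_i\) and \(w_{i+2}\). They include all those that begin with \(xy_1^{i+1}x'\). There are \(u_{m-i-1+|x''|}(q_2)\) of these, a number of order \(n^{l-1}\). On the other hand, each of them begins with \(xy_1^{i'}\sigma\), where \(i\le i'\le i+2\) and \(\sigma\ne y_1\). Since \(h(q_1.\sigma)\le l\), their number is \(O(n^{l-1})\).

So there is a real interval \(H_n\subset[V_{n-1},V_n]\), of length at least \(c_1n^l\) and with endpoints in \(X\), in which consecutive elements of \(X\) are at distance between \(c_1n^{l-1}\) and \(c_2n^{l-1}\).

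\medskip
ii) Fix \(\lambda\). If \(J_k\) meets \(\lambda H_n\), then \(k\ge n\) and \(V_{k-1}\le\lambda V_n\). For large \(n\), this gives \(k\le2\lambda^{1/(l+1)}n\), and therefore
\[c_3\,n^l\le\#J_k\le c_4\,\lambda^{l/(l+1)}n^l .\]
Assume that \(\lambda^{1/(l+1)}>3c_4/c_1\). Then \(\lambda H_n\) is more than three times as long as any of these intervals, so it contains one of them entirely. That interval \(J_k\) contains at least \(c_3n/(\lambda c_2)-1\) elements of \(\lambda X\), and their mutual distances are at least \(c_1n^{l-1}\). Since \(l\ge2\), both bounds tend to infinity with \(n\). By Lemma \ref{close}, \(\lambda X\) is not recognizable.

\medskip
iii) If some \(\lambda\ge2\) were a multiplier, all its powers would be multipliers, which contradicts ii). \(\Box\)

\section{Multiplication and exponential languages}\label{S5}

For \(w\in\Sigma^*\), let \(\rk(w)\) be the number of words of \(L\) that precede \(w\), words being compared by length and then lexicographically. This function extends \(\val\). Let \(\sigma_1\) be the least letter of \(\Sigma\).

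\begin{The}\label{expo}
Let \(L\) be exponential. The following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] Some integer \(\lambda\ge2\) is a multiplier of \(S\).
\item[\rm(b)] Every positive integer is a multiplier of \(S\).
\item[\rm(c)] Addition is a regular map.
\item[\rm(d)] There exist an integer \(P\ge1\) and a real number \(\gamma\) such that \(\rk(w\sigma_1^P)-\gamma\,\rk(w)\) is bounded on \(\Sigma^*\).
\end{itemize}
\end{The}

The main implication is (a)\(\Rightarrow\)(d). Two of its ingredients come from the theory of substitutions. Lemma \ref{colour} constructs a sequence that has, by design, the recognizability property studied by Moss\'e \cite{Mo}. Lemma \ref{overlap} is a finiteness statement for overlaps of tiles, in the spirit of \cite{So}. No result of these papers is used. The implication (d)\(\Rightarrow\)(c) follows the bounded carry argument of \cite{BH,FS,CCDO}.

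\medskip
If (d) holds for \((P,\gamma)\), it holds for \((kP,\gamma^k)\). So we may take \(P\) admissible. Condition (d) is then equivalent to
\begin{equation}\label{shift}
\sup_{w\in\Gamma^*}\bigl|\,[w0]-\gamma\,[w]\,\bigr|<\infty .
\end{equation}
Indeed, if \(w\) spells \(\diamond^iw'\) with \(w'\in\Sigma^+\), then \([w]=\rk(w')\) and \([w0]=\rk(w'\sigma_1^P)\). If \(w\) spells \(\diamond^iw'{\diamond}w''\) with \(w'\in\Sigma^+\), then replacing \({\diamond}w''\) by the power of \(\sigma_1\) of the same length changes neither \([w]\) nor \([w0]\). If \(w\in0^*\), both numbers vanish.

From now on, \(\gamma=\theta^P>1\). By the Perron--Frobenius theorem and the admissibility of \(P\), every eigenvalue of \(A^P\) other than \(\gamma\) has modulus less than some \(\mu\) with \(1<\mu<\gamma\). So there are real polynomials \(\varphi_q\) such that
\[u_j(q)=\varphi_q(j)\,\gamma^j+O(\mu^j).\]
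Counting the closed paths in a component of spectral radius \(\theta\) gives \(V_n\ge c\,\gamma^n\) for some \(c>0\) and all large \(n\). Hence \(\varphi_s\neq0\) and \(V_{n+1}/V_n\to\gamma\). If \(\sigma\) is the second letter of \(\Gamma\), then \([\sigma0^n]=V_n\). So \(\theta^P\) is the only constant for which (\ref{shift}) can hold.

\begin{Lem}\label{pure}
If \(S\) has a multiplier \(\lambda\ge2\), then all the polynomials \(\varphi_q\) are constant.
\end{Lem}
\begin{proof}
If \(s.p=q\), then \(u_j(q)\le V_{j+|p|}\). So it is enough to treat \(\varphi_s\).

Let \(k\ge1\). The set \(\{\lambda^kV_m:m\in\N\}\) is infinite and recognizable. By the pumping lemma, it contains the values of a language \(xy^*z\subset\Lambda\setminus0\Gamma^*\) with \(y\ne\varepsilon\). If a word of this language has length \(n\) and value \(\lambda^kV_m\), then \(V_{n-1}\le\lambda^kV_m<V_n\). So \(n-m\) is bounded. It takes some value \(e\) infinitely often, and \(\gamma^{e-1}\le\lambda^k\le\gamma^e\).

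Write \(xyyy\cdots=\omega_1\omega_2\cdots\), and put
\[g_i=\sum_{\sigma<\omega_i}\varphi_{s.\omega_1\cdots\omega_{i-1}\sigma},\qquad G(t)=\sum_{i\ge1}\gamma^{-i}g_i(t-i),\]
where undefined states contribute zero. The \(g_i\) belong to a finite set of polynomials that depends only on \(\A\). So \(G\) is a polynomial, and \(|G(0)|\) is bounded independently of \(k\). By (\ref{val}), the word of length \(n\) in \(xy^*z\) has value \(G(n)\gamma^n+O(\mu^n)\). For infinitely many \(n\), this value is also \(\lambda^k\varphi_s(n-e)\gamma^{n-e}+O(\mu^n)\). It follows that
\[G(t)=\lambda^k\gamma^{-e}\varphi_s(t-e).\]
Hence \(|\varphi_s(-e)|\le\gamma\,|G(0)|\) is bounded, whereas \(e\to\infty\) with \(k\). So \(\varphi_s\) is constant.
\end{proof}

In the next three lemmas, we assume (a). For \(p\in\Gamma^*\), we then have
\[u_j(p)=\alpha(p)\gamma^j+O(\mu^j),\]
where \(\alpha(p)\ge0\) depends only on \(s.p\), and \(\alpha(\varepsilon)>0\). We call \(p\) {\it heavy} if \(\alpha(p)>0\), and {\it light} otherwise. The {\it children} of \(p\) are the words \(p\sigma\), \(\sigma\in\Gamma\), and \(\sum_\sigma\alpha(p\sigma)=\gamma\,\alpha(p)\). In particular, the children of a light word are light.

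Let \(\xi(p)=\lim_jN_j(p)\gamma^{-j}\). This is the sum of the \(\alpha(p')\) over the words \(p'<p\) of length \(|p|\). The {\it tile} of a heavy word \(p\) is the real interval
\[\Delta(p)=[\,\xi(p),\ \xi(p)+\alpha(p)\,).\]
Thus the endpoints of \(\gamma^{-j}I_j(p)\) converge to those of \(\Delta(p)\). The tiles of the heavy words of length \(n\) partition \([0,\gamma^n\alpha(\varepsilon))\), and \(\Delta(0p)=\Delta(p)\). Their lengths lie between two positive constants \(\amin\) and \(\amax\).

These two bounds remain valid when \(P\) is replaced by a multiple. We may therefore assume the following.
\begin{itemize}
\item[(P1)] \(\gamma\amin>2\amax\), so that each heavy word has at least three heavy children.
\item[(P2)] \(u_j(p)\ge\amin\gamma^j/2\) for all heavy \(p\) and all \(j\ge1\).
\item[(P3)] \(P\) is at least the size of the matrix \(A\). Then \(A^P\) has no nontrivial Jordan block for the eigenvalue zero. So a linear combination of shifts of the sequences \((u_j(q))_j\) that vanishes for large \(j\) vanishes for all \(j\ge1\).
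\end{itemize}

For \(p\) heavy and \(j\ge1\), let \(m_j(p)=N_1(pz)\), where \(z\) is the least word of length \(j-1\) such that \(pz\) is heavy. By (P2), \(m_j(p)\in I_j(p)\). We have \(m_j(0p)=m_j(p)\), and \(m_j\) is strictly increasing on the heavy words of a given length. Put
\[Z_j=\{m_j(p):p\text{ heavy}\}.\]
Let \(j\ge2\). Then \(m_j(p)=m_{j-1}(p')\), where \(p'\) is the first heavy child of \(p\). If \(p''\) is the second one, the interval \(I_{j-1}(p'')\) separates \(m_j(p)\) from the next element of \(Z_j\). So
\begin{equation}\label{sep}
|x-x'|\ge\amin\gamma^{j-1}/2\qquad\text{for distinct }x,x'\in Z_j .
\end{equation}

\begin{Lem}\label{colour}
There are a map \(\chi:\N\to\{0,1,2,3\}\) with recognizable fibres and a constant \(R\) with the following property. If \(j\ge1\), \(x\in Z_j\), and \(\chi(x'+i)=\chi(x+i)\) for \(0\le i\le R\gamma^j\), then \(x'\in Z_j\).
\end{Lem}
\begin{proof}
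We give a label to each heavy word. The empty word has label \(3\). According as \(p\) has label \(1\), \(2\) or \(3\), its heavy children receive, in increasing order, the labels
\[3,1,1,1,\ldots\qquad\text{or}\qquad3,2,1,1,\ldots\qquad\text{or}\qquad3,1,2,1,\ldots\]
Labels are computed by a finite automaton, and \(0p\) has the same label as \(p\). So we may define the {\it \(j\)-label} of \(m_j(p)\in Z_j\) to be the label of \(p\).

Let \(\chi(x)\) be the \(1\)-label of \(x\) if \(x\in Z_1\), and let \(\chi(x)=0\) otherwise. For \(p\) heavy, \(m_1(p)=[p\sigma]\), where \(\sigma\) is the least letter such that \(p\sigma\in\Lambda\). So the fibres of \(\chi\) are recognizable.

Put \(R_1=0\) and \(R_j=R_{j-1}+\max_qu_j(q)\). We show by induction that the word \(\chi(x)\cdots\chi(x+R_j)\) determines whether \(x\in Z_j\) and, if so, the \(j\)-label of \(x\). This is clear for \(j=1\). For \(j\ge2\), \(x\) belongs to \(Z_j\) if and only if it belongs to \(Z_{j-1}\) and has \((j-1)\)-label \(3\). In that case \(x=m_j(p)\), and the next two elements of \(Z_{j-1}\) come from the second and third heavy children of \(p\). They lie in \(I_j(p)\), so the induction hypothesis locates them and gives their \((j-1)\)-labels. These determine the label of \(p\). Finally, \(R_j=O(\gamma^j)\).
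\end{proof}

We replace the multiplier \(\lambda\) by a power such that \(\lambda\amin\ge3\amax\). For each heavy word \(p\), we choose a heavy word \(p^*\) whose tile contains the midpoint of \(\lambda\Delta(p)\). The closure of \(\Delta(p^*)\) then lies in the interior of \(\lambda\Delta(p)\). Put
\[D_j(p)=N_j(p^*)-\lambda N_j(p),\qquad\delta(p)=\lim_jD_j(p)\gamma^{-j}\in[0,\lambda\amax].\]

\begin{Lem}\label{overlap}
As \(p\) runs over the heavy words, only finitely many sequences \((D_j(p))_{j\ge1}\) occur.
\end{Lem}
\begin{proof}
Let \(\chi'(\lambda x)=\chi(x)\), and let \(\chi'(y)=4\) if \(\lambda\) does not divide \(y\). Since \(\lambda\) is a multiplier, the fibres of \(\chi'\) are recognizable. Let \(\B\) be the product of \(\A\) with complete automata for the fibres of \(\chi\) and of \(\chi'\). For every \(j\), the words read by \(\chi\) and by \(\chi'\) on \(I_j(p)\) depend only on the state of \(\B\) reached by \(p\).

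Fix \(k\) such that
\[\gamma^{-k}\max(3\amax,R)<\frac{\amin}{2\lambda},\qquad\text{and put}\qquad\eta=\tfrac12\lambda\,\amin\gamma^{-k-1}.\]
Let \(p_1,p_2\) be heavy words such that \(p_1,p_2\) lead to the same state of \(\B\), \(p_1^*,p_2^*\) lead to the same state of \(\B\), and \(|\delta(p_1)-\delta(p_2)|<\eta\). We show that \(D_j(p_1)=D_j(p_2)\) for all large \(j\). By (P3), equality then holds for all \(j\ge1\). This proves the lemma, because the heavy words split into finitely many classes within which the three conditions hold.

\medskip
i) Let \(j\) be large and \(t=D_j(p_2)-D_j(p_1)\). The interval \(I_j(p_2^*)\) lies between the first and the last element of \(\lambda I_j(p_2)\). Moreover, \(\chi\) reads the same word on \(I_j(p_1)\) and on \(I_j(p_2)\). So, for \(0\le i<u_j(p_1^*)=u_j(p_2^*)\),
\begin{align*}
\chi'(N_j(p_1^*)+i)&=\chi'(N_j(p_2^*)+i)=\chi'(\lambda N_j(p_2)+D_j(p_2)+i)\\
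&=\chi'(\lambda N_j(p_1)+D_j(p_2)+i)=\chi'(N_j(p_1^*)+i+t).
\end{align*}
In other words, \(\chi'(y+t)=\chi'(y)\) for all \(y\in I_j(p_1^*)\).

\medskip
ii) Each half of the interval \(\lambda^{-1}\Delta(p_1^*)\) has length at least \(\amin/(2\lambda)\). By the choice of \(k\), there is a heavy word \(r\) such that the closure of \(\gamma^{-k}\Delta(r)\) lies in the interior of the left half. Let \(x=m_{j-k}(r)\), which belongs to \(I_{j-k}(r)\). Since \(R\gamma^{-k}<\amin/(2\lambda)\), we have for large \(j\)
\[\lambda(x+i)\in I_j(p_1^*)\qquad\text{for }0\le i\le R\gamma^{j-k}.\]
By i), \(\chi'(\lambda x+t)=\chi(x)\ne4\), so \(\lambda\) divides \(t\). Again by i), \(\chi(x+t/\lambda+i)=\chi(x+i)\) for the same values of \(i\). Lemma \ref{colour} gives \(x+t/\lambda\in Z_{j-k}\). By (\ref{sep}), either \(t=0\) or \(|t|\ge\eta\gamma^j\). But \(t\gamma^{-j}\) tends to \(\delta(p_2)-\delta(p_1)\). So \(t=0\) for large \(j\).
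\end{proof}

\begin{Lem}\label{bounded}
The function \(E(p)=N_2(p)-\gamma N_1(p)\) is bounded on \(\Gamma^*\).
\end{Lem}
\begin{proof}
i) We first give a weak bound. Let \(n\ge1\) be the length of \(p\) without its leading zeros. Since \(u_{j+1}(q)-\gamma u_j(q)=O(\mu^j)\), formula (\ref{val}) gives \(E(p)=O(\mu^n)\). On the other hand, \(N_1(p)\ge V_n\). Also \(E\) vanishes on \(0^*\). So, for all \(p\),
\begin{equation}\label{weak}
E(p)=O\bigl((1+N_1(p))^{\nu}\bigr),\qquad\nu=\log\mu/\log\gamma<1 .
\end{equation}

\medskip
ii) By Lemma \ref{overlap}, there is a constant \(C\) such that, for all heavy \(p\),
\[|N_1(p^*)-\lambda N_1(p)|\le C\qquad\text{and}\qquad|E(p^*)-\lambda E(p)|\le C .\]
Starting from a heavy word \(p_0\), define \(p_{k+1}=p_k^*\). Then \(N_1(p_k)=O(\lambda^k)\), while
\[|E(p_k)|\ge\lambda^k\Bigl(|E(p_0)|-\frac{C}{\lambda-1}\Bigr).\]
By (\ref{weak}), we must have \(|E(p_0)|\le C/(\lambda-1)\). So \(E\) is bounded on heavy words.

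\medskip
iii) Let \(p<p'\) be heavy words of the same length, with only light words of that length between them. Put
\[g_j(p,p')=\sum_{p<r<p',\ |r|=|p|}u_j(r)=N_j(p')-N_j(p)-u_j(p).\]
By ii), \(|g_2(p,p')-\gamma g_1(p,p')|\le C'\) for a constant \(C'\) independent of the pair.

Replace \(p\) by its last heavy child and \(p'\) by its first heavy child. This gives a pair of the same kind. Let \(G_k\) be the value of \(g_1\) after \(k\) such steps. The words lying between the two members of a new pair include all the children of the words lying between the members of the previous pair. So \(G_{k+1}\ge\gamma G_k-C'\). Apart from these children, at most \(2\,\#\Gamma\) light words appear at each step. Since \(u_j(r)=O(\mu^j)\) for light \(r\), we get \(G_k=O(\mu^k)\). As \(\mu<\gamma\), these two estimates force \(G_0\le C'/(\gamma-1)\). So \(g_1\) and \(g_2\) are bounded independently of the pair.

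Finally, let \(r\) be light. The word \(0r\) lies between the members \(p,p'\) of such a pair, because \(0^{|r|+1}\) is heavy and, by (P1), some heavy word of the same length does not begin with \(0\). For \(j=1,2\), we have \(0\le N_j(p')-N_j(r)\le g_j(p,p')\). So \(E(r)-E(p')\) is bounded.
\end{proof}

\noindent{\it Proof of Theorem \ref{expo}.}
Assume (a). If \(w=p\sigma\) with \(\sigma\in\Gamma\), then \(|[w]-N_1(p)|\le\#\Gamma\) and \(|[w0]-N_2(p)|\le(\#\Gamma)^2\). So Lemma \ref{bounded} gives (\ref{shift}), and (d) holds.

\medskip
Assume (d). Applying (\ref{shift}) to the words \(p0^j\), we see that the limit \(\xi(p)=\lim_jN_j(p)\gamma^{-j}\) exists and that
\begin{equation}\label{unif}
N_j(p)=\xi(p)\gamma^j+O(1)\qquad\text{uniformly in \(p\) and \(j\).}
\end{equation}
In particular \(V_n=O(\gamma^n)\), and so \(u_j(q)=O(\gamma^j)\) for every state \(q\).

Let \({\cal G}\subset(\Gamma^3)^*\) be the set of triples of words of \(\Lambda\), of equal length, such that \([w_1]+[w_2]=[w_3]\). Let \((p_1,p_2,p_3)\) be a prefix of an element of \({\cal G}\), and put
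\[F_j=N_j(p_1)+N_j(p_2)-N_j(p_3).\]
If this prefix can be completed with \(j\) letters, then \(|F_j|\le3\max_qu_j(q)\). By (\ref{unif}), \(\xi(p_1)+\xi(p_2)-\xi(p_3)\) is therefore bounded independently of the prefix. By (\ref{unif}) again, so is \(F_i\) for each fixed \(i\). The sequences \((F_i)_i\) take integer values and satisfy a fixed linear recurrence, so only finitely many of them occur. By (\ref{val}), the set of completions of the prefix depends only on this sequence and on the states \(s.p_1,s.p_2,s.p_3\). Thus \({\cal G}\) has finitely many left quotients, and (c) holds.

\medskip
If addition is regular, then so is \(x\mapsto\lambda x\) for every \(\lambda\ge1\), because regular relations are closed under intersection and projection. The image of a regular language under a regular map is regular. So (c) implies (b), which obviously implies (a). \(\Box\)

\medskip
We can now extend to all constants the result of \cite{Ri} on the powers of \(\#\Sigma\).

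\begin{Cor}\label{compl}
If \(\#\Sigma\ge2\) and \(\Sigma^*\setminus L\) is an infinite polynomial language, then \(\M(S)=\{1\}\).
\end{Cor}
\begin{proof}
Let \(k=\#\Sigma\), and let \(v'_n\) count the words of length at most \(n\) that are not in \(L\). Here \(\gamma=k^P\), and
\[V_{n+1}-\gamma V_n=\frac{\gamma-1}{k-1}+\gamma\,v'_{nP}-v'_{(n+1)P}.\]
This tends to infinity, since \(v'_n\) is asymptotic to a positive multiple of a positive power of \(n\) \cite{Ri}. So (\ref{shift}) fails for every admissible \(P\).
\end{proof}

\section{Relation with Pisot numbers and decidability}\label{S6}

A {\it Pisot number} is a real algebraic integer \(\gamma>1\) whose other conjugates have modulus less than \(1\). We use Pisot's theorem \cite[Chap.~VIII]{Ca}: if \(\gamma>1\) and \(\delta\ne0\) are real numbers, and if the distances from \(\delta\gamma^j\) to \(\Z\) are square summable, then \(\gamma\) is a Pisot number.

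\begin{Pro}\label{pisot}
If \(L\) is exponential and \(S\) has a multiplier \(\lambda\ge2\), then some power of \(\theta\) is a Pisot number. In particular, this holds if addition is regular.
\end{Pro}
\begin{proof}
By Theorem \ref{expo}, (\ref{unif}) holds for some admissible \(P\), with \(\gamma=\theta^P\). Since \(V_n\) has order \(\gamma^n\), the automaton \(\A\) has a strongly connected component of spectral radius \(\gamma>1\). Let \(q=s.p\) be a state of this component. Then \(\limsup_ju_j(q)\gamma^{-j}>0\), and there are two closed paths at \(q\) with labels \(y_1<y_2\) of the same length \(m\). Put
\[d_j=N_j(py_2)-N_j(py_1),\qquad\delta=\lim_jd_j\gamma^{-j}.\]
Since \(d_j\ge u_j(q)\), we have \(\delta>0\).

Consider a word of \(p\{y_1,y_2\}^*\), and replace one factor \(y_1\), followed by \(i\) other factors, by \(y_2\). By (\ref{val}), \(N_j\) increases by \(d_{j+im}\), and \(\xi\) increases by \(\delta\gamma^{im}\). Making this replacement for all \(i\) in a finite set \(I\subset\N\), we deduce from (\ref{unif}) that
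\[\sum_{i\in I}\bigl(d_{j+im}-\delta\gamma^{j+im}\bigr)\]
is bounded independently of \(I\) and \(j\). Taking the positive and the negative terms separately, we get \(\sum_j|d_j-\delta\gamma^j|<\infty\). The \(d_j\) are integers, so \(\gamma\) is a Pisot number.
\end{proof}

Corollary \ref{compl} shows that a Pisot growth rate is not sufficient. In the other direction, (d) does not require the counting sequences to satisfy the recurrence of a Pisot number, as the next example shows.

\begin{Exa}{\rm Let \(L=(\{a,b\}^*\setminus a^+)\cup c^+\), with \(a<b<c\). The number of words of length \(j\) that can follow the letter \(a\) is \(2^j-1\), and its minimal recurrence has the root \(1\). However, in each positive length, \(L\) is obtained from \(\{a,b\}^*\) by removing one word and adding one word. So the ranks with respect to these two languages differ by at most \(1\), and (d) holds with \(P=1\) and \(\gamma=2\). Addition is regular in this system.
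}\end{Exa}

\begin{The}\label{decide}
The set \(\M(S)\) can be computed from an automaton accepting \(L\) and the order of \(\Sigma\). For exponential \(L\), it is decidable whether addition is regular.
\end{The}
\begin{proof}
The automaton shows whether \(L\) is polynomial and, if so, gives \(l=h(s)-2\). This case is settled by \cite{CRS} for \(l=0\), by Theorem \ref{linear} and Lemma \ref{Tfinite} for \(l=1\), and by Theorem \ref{poly} for \(l\ge2\). So let \(L\) be exponential. We fix any admissible \(P\), put \(\gamma=\theta^P\), and decide (d).

\medskip
i) If (d) holds, then (\ref{shift}) holds for this particular \(P\). Indeed, (\ref{unif}) holds for a multiple of \(P\). Hence \(V_n=O(\gamma^n)\), and the \(\varphi_q\) are constant. So \(\xi(w)=\lim_j[w0^j]\gamma^{-j}\) exists for all \(w\in\Gamma^*\) and satisfies \(\xi(w0)=\gamma\,\xi(w)\). After padding \(w\), this limit is the one in (\ref{unif}). So \([w]-\xi(w)\) is bounded, and (\ref{shift}) follows. We therefore have to decide whether
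\[E_j(p)=N_{j+1}(p)-\gamma N_j(p)\]
is bounded uniformly in \(p\) and \(j\).

\medskip
ii) It is necessary that each sequence \(u_{j+1}(q)-\gamma u_j(q)\) be bounded. Indeed, \(u_j(p)=N_j(p')-N_j(0p)\), where \(p'\) is the word following \(0p\) among the words of the same length. These sequences are ultimately exponential polynomials with computable algebraic data. Such a sequence is bounded if and only if it is the sum of an exponentially small term and of a linear combination of sequences \(\zeta^j\) with \(|\zeta|=1\). This can be checked. Assume that it holds.

Let \(b_\zeta(q,\sigma)\) be the coefficient of \(\zeta^j\) in \(\sum_{\sigma'<\sigma}(u_{j+1}(q.\sigma')-\gamma u_j(q.\sigma'))\). Define
\[e_\zeta(\varepsilon)=0,\qquad e_\zeta(p\sigma)=\zeta\,e_\zeta(p)+b_\zeta(s.p,\sigma),\]
where \(b_\zeta\) is zero at an undefined state. By (\ref{val}), \(E_j(p)=\sum_\zeta e_\zeta(p)\zeta^j+O(1)\) uniformly. Inverting a Vandermonde matrix, we see that \(E_j(p)\) is uniformly bounded if and only if each \(e_\zeta\) is bounded. It is enough to consider the words \(p\) that label a path of \(\A\), since \(|e_\zeta|\) no longer changes once the state is undefined.

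\medskip
iii) We claim that \(e_\zeta\) is bounded if and only if there are complex numbers \(z_q\) such that
\begin{equation}\label{centres}
z_{q.\sigma}=\zeta\,z_q+b_\zeta(q,\sigma)
\end{equation}
for every transition whose two ends lie in the same strongly connected component.

Suppose that such numbers exist. Then \(|e_\zeta(p)-z_{s.p}|\) is unchanged by these transitions. A path contains a bounded number of other transitions, and each of them changes this quantity by a bounded amount. So \(e_\zeta\) is bounded.

Conversely, suppose that \(e_\zeta\) is bounded. Let \(z_q\) be the centre of the smallest closed disc containing \(\{e_\zeta(p):s.p=q\}\). A transition from \(q\) to \(q.\sigma\) maps this set isometrically into the corresponding set for \(q.\sigma\). So the radii do not decrease along transitions, and they are constant on each component. The uniqueness of the smallest disc then gives (\ref{centres}).

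The equations (\ref{centres}) form a finite linear system with algebraic coefficients, whose solvability is decidable.
\end{proof}

\end{document}
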